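\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[A $BC_n$ Gordon Theorem]
{A $BC_n$ Gordon Theorem, \\ Orthogonal Subgroups and \\
Multiple Rogers--Ramanujan Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $BC_n$ generalization of Gordon's partition theorem is proved for all
ranks, odd moduli and initial conditions, with a free Macdonald
parameter $t$. When $t$ is a prime $p$, the very well--poised series
produced by the $BC_n$ Bailey chain is shown to count the sequences of
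subgroups of $(\Z/p^k)^n$ in which consecutive terms are orthogonal. In
particular the series has non--negative coefficients. For a suitable
weight the count is evaluated in every rank as a single infinite
product, and all Andrews--Gordon products arise in this way. A duality
between different ranks and an evaluation by determinants of theta
functions are also obtained.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Rogers--Ramanujan identities are at the same time identities of
$q$--series and theorems on partitions. Write
$(a)_m=(a;q)_m:=\prod_{i=0}^{m-1}(1-aq^i)$ for $0\le m\le\infty$, fix an
integer $k\ge0$, and set
\begin{equation}
\label{Theta}
\Theta_i(q):=\frac{(q^{i+1};q^{2k+3})_\infty(q^{2k+2-i};q^{2k+3})_\infty
(q^{2k+3};q^{2k+3})_\infty}{(q;q)_\infty}.
\end{equation}
Gordon's theorem~\cite{Gordon} states that for $0\le i\le k$
\begin{equation}
\label{Gordon}
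\sum_{m_1\le i,\ \ m_j+m_{j+1}\le k} q^{m_1+2m_2+3m_3+\cdots}=\Theta_i(q),
\end{equation}
where the $m_j$ are non--negative integers. The case $k=1$ consists of
the two Rogers--Ramanujan identities. The link between~\eqref{Gordon}
and basic hypergeometric series is that the partitions on the left are
counted by the very well--poised series of Rogers and
Selberg~\cite{Selberg}, \cite[Chapter 7]{Andrews}.

Coskun~\cite{Coskun} carried the hypergeometric half of this theory over
to the root system $BC_n$. For a partition $\nu$ let
$(a)_\nu:=\prod_i(at^{1-i})_{\nu_i}$ and $n(\nu):=\sum_i(i-1)\nu_i$, and
let $\nu'$ be the conjugate of $\nu$. After $k+1$ steps his Bailey chain
leads, in the limit, to the series
\begin{multline}
\label{S}
S_k(b):=\prod_{i=1}^n\frac1{(qbt^{1-i})_\infty}
\sum_{\ell(\nu)\le n}(-1)^{|\nu|}b^{(k+1)|\nu|}
t^{(1-n)|\nu|-(2k+1)n(\nu)}\\
\cdot q^{(k+1)|\nu|+(2k+3)n(\nu')}\,
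\frac{(bt^{1-n})_\nu}{(qt^{n-1})_\nu}
\prod_{i=1}^n\frac{1-bt^{2-2i}q^{2\nu_i}}{1-bt^{2-2i}}\\
\cdot\prod_{1\le i<j\le n}
\frac{(qt^{j-i})_{\nu_i-\nu_j}(t^{j-i+1})_{\nu_i-\nu_j}}
{(qt^{j-i-1})_{\nu_i-\nu_j}(t^{j-i})_{\nu_i-\nu_j}}
\frac{(bt^{3-i-j})_{\nu_i+\nu_j}(qbt^{2-i-j})_{\nu_i+\nu_j}}
{(bt^{2-i-j})_{\nu_i+\nu_j}(qbt^{1-i-j})_{\nu_i+\nu_j}} .
\end{multline}
His $D_n$ pentagonal number theorems come from $S_0$, and his $B_n$ and
$D_n$ Rogers--Ramanujan identities come from $S_1$. Two features of the
classical theory are absent when $n>1$. Neither side of these
Rogers--Ramanujan identities is visibly a generating function, and a
product evaluation is found in~\cite{Coskun} only at $t=1$, where the
series splits into $n$ classical ones. Both features are supplied in
this paper.

Let $p$ be a prime, and give $V=(\Z/p^k)^n$ the pairing
$\sum_ix_iy_i$. A \emph{Gordon sequence} in $V$ is a sequence
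$M=(M_1,M_2,\dots)$ of subgroups, all but finitely many of them zero,
such that
\begin{equation}
\label{perp}
M_j\perp M_{j+1}\qquad\text{for all } j\ge1 .
\end{equation}
Write $|M_j|=p^{m_j}$. When $n=1$ the condition~\eqref{perp} is just
$m_j+m_{j+1}\le k$. It is proved in Section~\ref{main} that, for all $n$
and $k$ and for $t=p$,
\begin{equation}
\label{intro:main}
\sum_{M}\ \prod_{j\ge1}(zq^j)^{m_j}=S_k(zt^{n-1}).
\end{equation}
The number of sequences with given $m_j$ is a polynomial in $p$ with
non--negative coefficients, and~\eqref{intro:main} holds with $t$ an
indeterminate. The full result, Theorem~\ref{thm:main}, allows $M_1$ to
be confined to any given subgroup of $V$. The type of this subgroup plays
the role of the residue $i$ in~\eqref{Gordon}, and it enters the
series~\eqref{S} through a Hall--Littlewood polynomial of type $C_n$.

Section~\ref{applications} contains the applications. If $C\subseteq V$ is
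cyclic of order $p^i$, then
\begin{equation}
\label{intro:product}
\sum_{M:\ M_1\subseteq C}\ \prod_{j\ge1}\frac1{|M_j|^{\,1+n(j-1)}}
=\prod_{\substack{m\ge1\\ m\not\equiv0,\,\pm(i+1)\ (\mathrm{mod}\ 2k+3)}}
\frac1{1-p^{-m}}
\end{equation}
in every rank $n$. For $n=1$ this is~\eqref{Gordon} at $q=1/p$. If
$F^{(n)}(z;q,t)$ denotes the left side of~\eqref{intro:main}, then any
two ranks $n$ and $r$ are related by
\begin{equation}
\label{intro:duality}
F^{(n)}(z;\zeta^n,\zeta^{-r})=F^{(r)}(z;\zeta^r,\zeta^{-n}).
\end{equation}
At $t=q$, the specialization behind Coskun's $B_n$ and $D_n$ identities,
the count is written in~\eqref{det} as a determinant in the
products~\eqref{Theta}.

Several earlier works are close to this one. Hall--Littlewood polynomials
were brought to the Rogers--Ramanujan identities by
Stembridge~\cite{Stembridge}, and Fulman~\cite{Fulman} related the
identities to counting over finite fields. The higher rank identities
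of~\cite{ASW} and~\cite{GOW} have characters of affine Lie algebras as
their products, and those of~\cite{HJO} and~\cite{HLO} come from point
counts on curve singularities. These concern series other
than~\eqref{S}. Aomoto and Ito~\cite{AI} studied $q$--difference systems
for $BC_n$ Jackson integrals, and Theorem~\ref{thm:main} may be read as
saying that a confluent system of this kind has a subtraction--free
matrix in a suitable basis. For $k=1$ the resulting
formula~\eqref{k1} is of the same nature as the positive formulas for
powers of the operator $\nabla$ in~\cite{CM}. An interpretation
of~\eqref{S} for general $k$ does not seem to have been known.

The classical proof is recalled first, in Section~\ref{onedim}. It is
arranged there in the form that extends to $BC_n$.

\section{The Rogers--Selberg Recursion}
\label{onedim}

Nothing in this section is new. Set
$\chi_i(U,W):=(U^{i+1}-W^{i+1})/(U-W)$ and
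\begin{equation}
\label{w1}
g_m:=(-1)^mc^{(k+1)m}q^{(k+1)m^2+\binom m2},\qquad
w^{(1)}_m(c;q):=\frac{g_m}{(q)_m}\,\frac{1-cq^{2m}}{(cq^m)_\infty}.
\end{equation}
The Rogers--Selberg series is defined for $i\ge-1$ by
\begin{equation}
\label{f}
f_i(c;q):=\sum_{m\ge0}w^{(1)}_m(c;q)\,\chi_i(q^{-m},cq^m).
\end{equation}
Splitting $\chi_i$ into its two terms gives
$f_i=\sum_{\kappa\ge0}e_\kappa(c)\,u_\kappa^{\,i}$, where
\[
u_{2m}=q^{-m},\quad u_{2m+1}=cq^m,\quad
e_{2m}=\frac{g_m}{(q)_m(cq^m)_\infty},\quad e_{2m+1}=-cq^{2m}e_{2m}.
\]
The terms can be matched in two ways. Matching $2m$ with $2m+1$ shows
that $f_{-1}=0$. Matching $(\kappa,c)$ with $(\kappa-1,cq)$ replaces
$u_\kappa$ by $c/u_\kappa$, and
\[
e_\kappa(c)\,(1-1/u_\kappa)=(c/u_\kappa)^k\,e_{\kappa-1}(cq)
\qquad(\kappa\ge1).
\]
Since $u_0=1$, it follows that
\begin{equation}
\label{rec1}
f_i(c;q)-f_{i-1}(c;q)=c^i f_{k-i}(cq;q)\qquad(0\le i\le k).
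\end{equation}
This recursion identifies $f_i(zq;q)$ with the generating function
$\sum\prod_j(zq^j)^{m_j}$ of the sequences in~\eqref{Gordon}. At $c=q$
the Jacobi triple product identity gives, for every $i\ge0$,
\begin{equation}
\label{JTP}
f_i(q;q)=\frac1{(q)_\infty}\sum_{m\in\Z}(-1)^m
q^{(2k+3)\binom m2+(2k+2-i)m}=\Theta_i(q),
\end{equation}
which proves~\eqref{Gordon}.

\section{A $BC_n$ Gordon Theorem}
\label{main}

Throughout this section $q$ and $t$ are indeterminates and $\K=\Q(q,t)$.
Infinite products are expanded as power series in $z$ or $c$ over $\K$.
Partitions have at most $n$ parts, and the complement of
$\mu\subseteq(k^n)$ is $\bar\mu:=(k-\mu_n,\dots,k-\mu_1)$.

An abelian $p$--group of type $\lambda$ has $\alpha_{\lambda\mu}(p)$
subgroups of type $\mu$, where~\cite{Butler}
\begin{equation}
\label{alpha}
\alpha_{\lambda\mu}=\alpha_{\lambda\mu}(t):=\prod_{i\ge1}
t^{\mu'_{i+1}(\lambda'_i-\mu'_i)}
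\qbin{\lambda'_i-\mu'_{i+1}}{\mu'_i-\mu'_{i+1}}{t}
\end{equation}
if $\mu\subseteq\lambda$, and $\alpha_{\lambda\mu}:=0$ otherwise. Here the
brackets are Gaussian binomial coefficients. If $N\subseteq V$ has type
$\mu$, then $V/N$ has type $\bar\mu$ by the elementary divisor theorem,
and so does its dual $N^\perp$.

\begin{definition}
For $\lambda\subseteq(k^n)$ let
\begin{equation}
\label{F}
F_\lambda(z)=F_\lambda(z;q,t):=\sum_{\mu^1,\mu^2,\dots}
\alpha_{\lambda\mu^1}\prod_{j\ge1}
\alpha_{\overline{\mu^j}\,\mu^{j+1}}\,(zq^j)^{|\mu^j|},
\end{equation}
where the sum is over sequences of partitions in $(k^n)$ of which only
finitely many are non--zero.
\end{definition}

Thus $F_\lambda(z;q,p)$ is the sum of $\prod_j(zq^j)^{m_j}$ over the
Gordon sequences with $M_1$ inside a fixed subgroup of type $\lambda$. In
particular $F^{(n)}=F_{(k^n)}$.

\begin{lemma}
\label{lem:rec}
Set
\[
E_{\lambda\mu}:=(-1)^{|\lambda|-|\mu|}\,t^{n(\lambda)-n(\mu)}
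\prod_{i\ge1}\qbin{\lambda'_i-\lambda'_{i+1}}{\lambda'_i-\mu'_i}{1/t}.
\]
The series $F_\lambda$ form the only solution in $\K[[z]]$ of the system
\begin{equation}
\label{rec}
\sum_{\mu\subseteq\lambda}E_{\lambda\mu}F_\mu(z)
=(zq)^{|\lambda|}F_{\bar\lambda}(zq),\qquad F_\lambda(0)=1
\qquad(\lambda\subseteq(k^n)).
\end{equation}
The coefficient of $z^d$ in $F_\lambda$ lies in $(q)_d^{-1}\Z[q,t]$.
\end{lemma}

\begin{proof}
Removing $\mu^1$ in~\eqref{F} gives
\begin{equation}
\label{recpos}
F_\lambda(z)=\sum_{\mu\subseteq\lambda}\alpha_{\lambda\mu}\,
(zq)^{|\mu|}F_{\bar\mu}(zq).
\end{equation}
For abelian $p$--groups $N\subseteq L$, the M\"obius function of the
subgroup lattice equals $(-1)^rp^{\binom r2}$ if $L/N\cong(\Z/p)^r$, and
is zero otherwise. If $L$ has type $\lambda$, the number of such $N$ of
type $\mu$ is $(-1)^rp^{-\binom r2}E_{\lambda\mu}(p)$, where
$r=|\lambda|-|\mu|$ \cite[II, (4.6)]{Macdonald}. So the matrices $E$ and
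$\alpha$ are inverse at every prime, hence identically in $t$,
and~\eqref{recpos} is equivalent to the recursion in~\eqref{rec}.

Let $a_{\lambda,d}$ be the coefficient of $z^d$ in a solution.
By~\eqref{recpos}, the difference $a_{\lambda,d}-q^da_{(k^n),d}$ is a fixed
$\Z[q,t]$--linear combination of coefficients of lower degree. Taking
$\lambda=(k^n)$ determines $(1-q^d)a_{(k^n),d}$, and then every
$a_{\lambda,d}$ is determined. Both assertions follow by induction.
\end{proof}

\subsection{Hall--Littlewood Functions}
The powers $u^i$ and the characters $\chi_i$ of Section~\ref{onedim} are
now replaced by Hall--Littlewood polynomials of types $A_{n-1}$ and
$C_n$. Let
\[
\phi(\xi):=\frac{1-\xi/t}{1-\xi},\qquad
R_\gamma(u):=\sum_{\sigma\in\mathfrak S_n}\sigma\Big(u_1^{\gamma_1}\cdots
u_n^{\gamma_n}\prod_{i<j}\phi(u_j/u_i)\Big)\qquad(\gamma\in\Z^n).
\]
For a partition $\lambda$ the function $R_\lambda$ is a homogeneous
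symmetric polynomial of degree $|\lambda|$, and
$R_0=\prod_{i=1}^n(1-t^{-i})/(1-t^{-1})$ \cite[III.1]{Macdonald}.

\begin{definition}
Set $H_\lambda(u):=t^{n(\lambda)}R_\lambda(u)/R_0$ and
\begin{equation}
\label{Phi}
\Phi(u;c):=\prod_{i=1}^n\frac1{1-c/u_i^2}\prod_{i<j}\phi\Big(\frac c{u_iu_j}\Big).
\end{equation}
For $v=(v_1,\dots,v_n)$ define
\begin{equation}
\label{P}
P_\lambda(v;c):=\sum_{u}\Phi(u;c)\,H_\lambda(u),
\end{equation}
where $u$ runs over the $2^n$ points with $u_i\in\{1/v_i,\ cv_i\}$.
\end{definition}

Let $\mathcal W$ be the hyperoctahedral group generated by the
permutations of the $u_i$ and the maps $u_i\mapsto c/u_i$. As $\Phi$ is
symmetric, one has for all $\gamma\in\Z^n$
\begin{equation}
\label{orbit}
\sum_u\Phi(u;c)R_\gamma(u)=\sum_{\sigma\in\mathcal W}\sigma\bigg(
\prod_{i=1}^n\frac{u_i^{\gamma_i}}{1-c/u_i^2}
\prod_{i<j}\phi\Big(\frac{u_j}{u_i}\Big)\phi\Big(\frac c{u_iu_j}\Big)\bigg).
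\end{equation}

\begin{lemma}
\label{lem:HL}
Let $\lambda\subseteq(k^n)$. Then
\begin{enumerate}
\item[(a)] $H_\lambda(1,t^{-1},\dots,t^{1-n})=1$ and $P_0=1$;
\item[(b)] $(ct^{n-1})^{|\lambda|}H_{\bar\lambda}(u)
=\big(t^{\binom n2}u_1\cdots u_n\big)^kH_\lambda(c/u_1,\dots,c/u_n)$;
\item[(c)] $\displaystyle\sum_{\mu\subseteq\lambda}E_{\lambda\mu}P_\mu(v;c)
=\sum_u\Phi(u;c)H_\lambda(u)\prod_{i=1}^n(1-1/u_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\phi(t)=0$, only the identity permutation contributes to
$R_\lambda(1,t^{-1},\dots,t^{1-n})$, and the value is $t^{-n(\lambda)}R_0$.
For the second claim, recall Macdonald's identity~\cite{Poincare}
\[
\sum_{\sigma\in\mathcal W}\sigma\prod_{\beta>0}
\frac{1-\tau_\beta e^{-\beta}}{1-e^{-\beta}}
=\sum_{\sigma\in\mathcal W}\ \prod_{\beta>0,\ \sigma\beta<0}\tau_\beta ,
\]
where $\beta$ runs over the positive roots and $\tau_\beta$ depends only on
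the length of $\beta$. Apply it to $C_n$ with
$e^{\varepsilon_i}=u_i/\sqrt c$, with $\tau_\beta=1/t$ on short roots and
$\tau_\beta=0$ on long roots. Only $\sigma\in\mathfrak S_n$ contribute on
the right, so~\eqref{orbit} equals $R_0$ when $\gamma=0$.

(b) Reversing the order of the variables shows that
$R_{\bar\lambda}(u)$ equals $(u_1\cdots u_n)^k$ times
$R_\lambda(1/u_1,\dots,1/u_n)$. It remains to use homogeneity and
$n(\bar\lambda)=k\binom n2-(n-1)|\lambda|+n(\lambda)$.

(c) A symmetric factor may be moved inside the sum defining $R_\lambda$,
so
\[
R_\lambda\prod_{i}(1-1/u_i)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}R_{\lambda-1_I},
\]
where $1_I$ is the indicator vector of $I$. The function
$(u_{i+1}-u_i/t)\,\phi(u_{i+1}/u_i)$ is antisymmetric in $u_i$ and
$u_{i+1}$. Hence $R_{(\dots,m-1,m,\dots)}=t^{-1}R_{(\dots,m,m-1,\dots)}$.
Sort each $\lambda-1_I$ by this rule. The ways of lowering $r$ entries in
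a block of $l$ equal parts together contribute $\qbin lr{1/t}$. After
multiplication by $t^{n(\lambda)}/R_0$, the sets $I$ that lower no zero
part therefore give $\sum_\mu E_{\lambda\mu}H_\mu$. The other sets give
multiples of functions $R_\gamma$ with $\gamma_n=-1$.

For such $\gamma$ the sum~\eqref{orbit} vanishes. Indeed, the map
$u_n\mapsto c/u_n$ fixes the product over $i<j$ and changes the sign of
$u_n^{-1}/(1-c/u_n^2)=1/(u_n-c/u_n)$.
\end{proof}

\subsection{The Well--Poised Weight}
For a partition $\nu$ put $v_i=v_i(\nu):=t^{n-i}q^{\nu_i}$, and define
$w_\nu(c):=A_\nu B_\nu(c)G_\nu(c)$ by
\begin{align}
A_\nu&:=\frac1{(qt^{n-1})_\nu}\prod_{i<j}
\frac{1-v_i/v_j}{1-t^{j-i}}\,
\frac{(t^{j-i+1})_{\nu_i-\nu_j}}{(qt^{j-i-1})_{\nu_i-\nu_j}},\label{A}\\
B_\nu(c)&:=\prod_{i=1}^n\frac{1-cv_i^2}{(cv_i)_\infty}\prod_{i<j}
(1-cv_iv_j)\frac{(qcv_iv_j/t)_\infty}{(tcv_iv_j)_\infty},\label{B}\\
G_\nu(c)&:=\prod_{i=1}^n\big(ct^{2n-2i}q^{\nu_i}\big)^{(k+1)\nu_i}
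(-t^{i-n})^{\nu_i}q^{\binom{\nu_i}2}.\label{G}
\end{align}

\begin{lemma}
\label{lem:weight}
One has $B_0(c)=\prod_{m=n-1}^{2n-2}(qct^m)_\infty^{-1}$ and
$S_k(ct^{2n-2})=\sum_\nu w_\nu(c)$.
\end{lemma}

\begin{proof}
Let $\pi_m=(qct^m)_\infty$. For $\nu=0$ the $v_i$ are $1,t,\dots,t^{n-1}$.
The factors of $B_0$ in which $t^j$ is the highest of these powers
multiply to
\[
\frac{1-ct^{2j}}{(1-ct^j)\pi_j}\prod_{i=0}^{j-1}
\frac{(1-ct^{i+j})\,\pi_{i+j-1}}{(1-ct^{i+j+1})\,\pi_{i+j+1}}
=\frac{\pi_{j-1}}{\pi_{2j-1}\pi_{2j}} .
\]
The product over $0\le j<n$ gives the first claim. With $b=ct^{2n-2}$, it
says that $B_0$ is the factor in front of the sum~\eqref{S}. In the
summand of~\eqref{S} the monomial is $G_\nu$, the other factors free of
$b$ form $A_\nu$, and the remaining ones form $B_\nu/B_0$.
\end{proof}

A pair $(\nu,u)$ with $u_i\in\{1/v_i,cv_i\}$ is encoded by the vector
$\kappa\in\Z^n$ with
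\begin{equation}
\label{kappa}
\kappa_i=2\nu_i\ \text{ if }u_i=1/v_i,\qquad
\kappa_i=2\nu_i+1\ \text{ if }u_i=cv_i .
\end{equation}
Write $u=u(\kappa;c)$ and $e_\kappa(c):=w_\nu(c)\,\Phi(u;c)$. If $\kappa$
is not a partition, then for some $i$ one has $\nu_i=\nu_{i+1}$ with
$\kappa_i$ even and $\kappa_{i+1}$ odd. In that case
$c/(u_iu_{i+1})=t$, and so $e_\kappa=0$. If $\kappa$ is a partition, no
factor of $e_\kappa$ vanishes.

The second matching of Section~\ref{onedim} removes the first column of
$\kappa$. The computation for pairs of indices below is a form of the
familiar invariance of Cherednik's density under the symmetry of the
affine Dynkin diagram~\cite{Cherednik}.

\begin{lemma}[Key Lemma]
\label{lem:key}
Let $\kappa$ be a partition with $\kappa_n\ge1$, let
$\hat\kappa=\kappa-(1^n)$ and $u=u(\kappa;c)$. Then
$u_i(\hat\kappa;cq)=c/u_i$ for all $i$, and
\begin{equation}
\label{key}
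e_\kappa(c)\prod_{i=1}^n(1-1/u_i)
=\Big(t^{\binom n2}\prod_{i=1}^n\frac c{u_i}\Big)^{k}e_{\hat\kappa}(cq).
\end{equation}
\end{lemma}

\begin{proof}
In passing from $\kappa$ to $\hat\kappa$ every parity is reversed. The
number $v_i$ is unchanged if $\kappa_i$ is odd, and is divided by $q$ if
$\kappa_i$ is even. This gives the first claim. The quotient
$e_\kappa(c)\prod_i(1-1/u_i)/e_{\hat\kappa}(cq)$ is a product of
contributions from single indices and from pairs.

The factors of $B_\nu\Phi$ belonging to a single index $i$ combine to
$1/(cv_i)_\infty$ if $\kappa_i$ is even, and to $-cv_i^2/(cv_i)_\infty$ if
$\kappa_i$ is odd. With $X_i:=t^{n-i}c/u_i$, the contributions of $i$ to the
quotient are therefore as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
\kappa_i& G & A & B\,\Phi & 1-1/u_i\\ \hline
\text{odd}& X_i^k\,t^{n-i}/v_i & 1 & -cv_i^2/(1-cv_i) & -(1-cv_i)/(cv_i)\\
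\text{even}& -X_i^k\,t^{i-n}cv_i^2/q & 1/(1-v_i) & -q/(cv_i^2) & 1-v_i
\end{array}
\]
Their product is $X_i^k\,t^{\epsilon_i(n-i)}$, where $\epsilon_i=1$ for
odd $\kappa_i$ and $\epsilon_i=-1$ for even $\kappa_i$. It remains to show
that each pair $i<j$ contributes $t^{-\epsilon_i}$.

The factor of $A_\nu$ belonging to the pair depends on $r=v_i/v_j$, and
that of $B_\nu$ depends on $r=cv_iv_j$. When $r$ is replaced by $qr$,
either factor is multiplied by
\begin{equation}
\label{psi}
\psi(r):=\frac{(1-qr)(1-tr)}{(1-r)(1-qr/t)}=t\,\frac{\phi(1/r)}{\phi(qr)} .
\end{equation}
The passage from $(\kappa,c)$ to $(\hat\kappa,cq)$ changes exactly one of
these two arguments. It is $cv_iv_j$ if $\kappa_i$ and $\kappa_j$ have the
same parity, and $v_i/v_j$ otherwise. Call this argument $r$.

If $\kappa_i$ is odd, then $r$ becomes $qr$, and the argument
$c/(u_iu_j)$ in~\eqref{Phi} passes from $1/r$ to $qr$. The pair
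contributes $\phi(1/r)/(\psi(r)\phi(qr))=1/t$. If $\kappa_i$ is even, then
$r$ becomes $r/q$, and the argument in~\eqref{Phi} passes from $r$ to
$q/r$. The pair contributes $\psi(r/q)\phi(r)/\phi(q/r)=t$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[$BC_n$ Gordon Theorem]
\label{thm:main}
Let $n\ge1$, $k\ge0$ and $\lambda\subseteq(k^n)$. With $c=zqt^{1-n}$,
\begin{equation}
\label{eq:main}
F_\lambda(z;q,t)=\sum_{\ell(\nu)\le n}w_\nu(c)\,
P_\lambda(t^{n-1}q^{\nu_1},t^{n-2}q^{\nu_2},\dots,q^{\nu_n};c).
\end{equation}
In particular, $F^{(n)}(z;q,t)=S_k(zt^{n-1})$.
\end{theorem}

\begin{proof}
Denote the right side of~\eqref{eq:main} by $\tilde F_\lambda(z)$.
By~\eqref{P} and~\eqref{kappa},
\[
\tilde F_\lambda(z)=\sum_{\kappa}e_\kappa(c)\,H_\lambda(u(\kappa;c)),
\]
where $\kappa$ runs over partitions. Each of $B_\nu$, $\Phi(u;c)$ and
$H_\lambda(u)$ lies in $\K[[c]]$. Moreover $G_\nu$ is divisible by
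$c^{|\nu|}$, and $\Phi$ is divisible by $c$ if some $\kappa_i$ is odd. So
the sum converges in $\K[[c]]$, and only $\kappa=0$ contributes at $c=0$.
Lemma~\ref{lem:HL}(a) gives $\tilde F_\lambda(0)=1$.

Lemma~\ref{lem:HL}(c), applied to each $\nu$, shows that
\[
\sum_{\mu\subseteq\lambda}E_{\lambda\mu}\tilde F_\mu(z)
=\sum_\kappa e_\kappa(c)H_\lambda(u)\prod_{i=1}^n(1-1/u_i),
\qquad u=u(\kappa;c).
\]
The terms with $\kappa_n=0$ vanish, because then $u_n=1$. For the others
$\hat\kappa$ runs over all partitions. Put $\hat u=u(\hat\kappa;cq)$. By
Lemma~\ref{lem:key} and Lemma~\ref{lem:HL}(b), the sum equals
\[
\sum_{\hat\kappa}e_{\hat\kappa}(cq)
\big(t^{\binom n2}\hat u_1\cdots\hat u_n\big)^kH_\lambda(c/\hat u)
=(ct^{n-1})^{|\lambda|}\sum_{\hat\kappa}e_{\hat\kappa}(cq)H_{\bar\lambda}(\hat u).
\]
This is $(zq)^{|\lambda|}\tilde F_{\bar\lambda}(zq)$. Hence
$\tilde F_\lambda=F_\lambda$ by Lemma~\ref{lem:rec}.

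Finally $F_{(k^n)}(zq)=F_0(z)$ by~\eqref{rec}. Since $P_0=1$,
Lemma~\ref{lem:weight} gives $F_0(z)=S_k(zqt^{n-1})$.
\end{proof}

\begin{remark}
The number $\alpha_{\lambda\mu}(1)$ counts the rearrangements $m$ of $\mu$
with $m_i\le\lambda_i$ for all $i$. Hence
$F_\lambda(z;q,1)=\prod_if_{\lambda_i}(zq;q)$, and~\eqref{F} is a
$t$--analogue of the count of $n$--tuples of Gordon partitions with
arbitrary initial conditions.
\end{remark}

\section{Multiple $q$--Series Identities for Gordon Sequences}
\label{applications}

\subsection{Positive Sum Sides}
The terms of~\eqref{S} alternate in sign and have poles at many points
$q^at^l=1$. Theorem~\ref{thm:main} and Lemma~\ref{lem:rec} show that all
poles involving $t$ cancel, and so do all the negative signs.

\begin{cor}
For all $n$ and $k$, the series $S_k(zt^{n-1})$ is a power series in $z$
and $q$ whose coefficients are polynomials in $t$ with non--negative
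integer coefficients.
\end{cor}

The specializations of~\cite[\S4]{Coskun} are $t=q^h$ and
$b=q^{m+2h(n-1)}$ with $h,m\ge0$. They correspond to $z=q^{m+h(n-1)}$, so
each of them acquires the subtraction--free sum side~\eqref{F}.

For $k=0$ the group $V$ is trivial and the theorem reads $S_0=1$. This is
the identity from which the $D_n$ pentagonal number theorems are derived
in~\cite{Coskun}. For $k=1$ the subgroups are subspaces of
$\mathbb F_p^{\,n}$. The $BC_n$ Rogers--Selberg
identity~\cite[Lemma 4.1]{Coskun} states that
$S_1(zt^{n-1})=\sum_\nu z^{|\nu|}q^{\nu_1^2+\dots+\nu_n^2}A_\nu$. Therefore
\begin{equation}
\label{k1}
\sum_{\ell(\nu)\le n}z^{|\nu|}q^{\nu_1^2+\dots+\nu_n^2}A_\nu
=\sum_{m_1,m_2,\ldots\ge0}\ \prod_{j\ge1}(zq^j)^{m_j}
\qbin{n-m_{j-1}}{m_j}{t},\qquad m_0:=0 .
\end{equation}

\subsection{Multiple Rogers--Ramanujan--Gordon Identities}
The $n$--fold series reduces to a single series on the curve $qt^n=1$.

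\begin{theorem}
\label{thm:collapse}
Let $0\le i\le k$ and $s=1/t$. Then, for every $n\ge1$,
\begin{equation}
\label{collapse}
F_{(i)}(z;s^n,t)=f_i(zs^n;s)\qquad\text{and}\qquad
F_{(k^{n-1},i)}(z;s^n,t)=f_i(zs;s).
\end{equation}
\end{theorem}

\begin{proof}
Set $q=s^n$ and $\beta=ct^{n-1}=zq$. No denominator in~\eqref{A} vanishes,
since $q^at^l\ne1$ for $a\ge1$ and $0\le l<n$. The $v_i$ remain distinct,
since their exponents differ modulo $n$. So~\eqref{eq:main} may be
specialized term by term.

For $n\ge2$ the weight $A_\nu$ contains the factor
$(t^n)_{\nu_1-\nu_n}=(q^{-1})_{\nu_1-\nu_n}$. Hence only the partitions
with $\nu_1-\nu_n\le1$ survive. There is exactly one of these of each size
$N$, and for it
\begin{equation}
\label{progression}
\{v_1,\dots,v_n\}=\{s^N,s^Nt,\dots,s^Nt^{n-1}\}.
\end{equation}
It will be shown that for this partition
\begin{equation}
\label{claims}
w_\nu(c)=w^{(1)}_N(\beta;s)\qquad\text{and}\qquad
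P_{(i)}(v;c)=\chi_i(s^{-N},\beta s^N).
\end{equation}

Note that $\prod_{j=0}^{n-1}(yt^j;q)_\infty=(yt^{n-1};s)_\infty$ for any
$y$. Lemma~\ref{lem:weight} thus gives $B_0(c)=1/(\beta s;s)_\infty$, and
by~\eqref{progression}
\[
B_\nu(c)=B_0(cs^{2N})\prod_{j=0}^{n-1}
\frac{(cs^{2N}t^j;q)_\infty}{(cs^Nt^j;q)_\infty}
=\frac{1-\beta s^{2N}}{(\beta s^N;s)_\infty}.
\]
The passage from $N$ to $N+1$ adds a box in the row $l$ with
$v_l=s^Nt^{n-1}$. It multiplies $G_\nu$ by
$-(cqv_l^2)^{k+1}t^{2l-2n}v_l$. By~\eqref{psi} it multiplies $A_\nu$ by
\[
\frac1{1-qv_l}\,\prod_{j>l}\psi\Big(\frac{v_l}{v_j}\Big)
\prod_{j<l}\psi\Big(\frac{v_j}{qv_l}\Big)^{-1}
=\frac{t^{n-2l+1}}{1-qv_l}\prod_{j\ne l}
\frac{\phi(v_j/v_l)}{\phi(qv_l/v_j)} .
\]
Both $v_j/v_l$ and $qv_l/v_j$ run through $s,\dots,s^{n-1}$, so the last
product is $1$. Thus $A_\nu G_\nu$ is multiplied by
$-(\beta s^{2N+1})^{k+1}s^N/(1-s^{N+1})$. Comparison with~\eqref{w1}
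proves the first half of~\eqref{claims}.

For the second half take $\gamma=(i,0,\dots,0)$ in~\eqref{orbit}, and sum
first over the subgroup of $\mathcal W$ fixing $u_1$. The identity $P_0=1$
in $n-1$ variables yields
\[
P_{(i)}(v;c)=\frac{1-s}{1-s^n}\sum_{\xi}\frac{\xi^i}{1-c/\xi^2}
\prod_{\eta\ne\xi,\,c/\xi}\phi(\eta/\xi),
\]
where $\xi$ and $\eta$ run over the $2n$ quantities $1/v_j$ and $cv_j$.
With $U=s^{-N}$ and $W=\beta s^N$, these are $Us^a$ and $Ws^a$ for
$0\le a<n$. As $\phi(t)=0$, only $\xi=U$ and $\xi=W$ contribute. Since
$c/U=Ws^{n-1}$, the contribution of $\xi=U$ is
\[
\frac{1-s}{1-s^n}\,\frac{U^i}{1-s^{n-1}W/U}\prod_{a=1}^{n-1}\phi(s^a)
\prod_{a=0}^{n-2}\phi(s^aW/U)=\frac{U^i}{1-W/U}.
\]
That of $\xi=W$ is obtained by exchanging $U$ and $W$. This
proves~\eqref{claims}, and with~\eqref{f} the first formula
of~\eqref{collapse}.

For $\lambda=(m)$ the recursion~\eqref{rec} reads
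$F_{(m)}(z)-F_{(m-1)}(z)=\beta^mF_{(k^{n-1},k-m)}(\beta)$, with
$F_{(-1)}:=0$. By the first formula and~\eqref{rec1}, the left side is
$\beta^mf_{k-m}(\beta s;s)$. This is the second formula.
\end{proof}

\begin{cor}[Rogers--Ramanujan--Gordon identities of rank $n$]
Let $p$ be a prime and $0\le i\le k$. Let $C$ and $D$ be subgroups of
$(\Z/p^k)^n$ of types $(i)$ and $(k^{n-1},i)$. Then
\begin{equation}
\sum_{M:\ M_1\subseteq C}\ \prod_{j\ge1}|M_j|^{-1-n(j-1)}
=\sum_{M:\ M_1\subseteq D}\ \prod_{j\ge1}|M_j|^{-nj}=\Theta_i(1/p),
\end{equation}
where the sums are over Gordon sequences.
\end{cor}

\begin{proof}
Put $t=p$ in~\eqref{collapse}. The coefficient of each power of $z$ on the
left is a convergent sum of positive terms, since $0<q<1$. The right sides
are entire in $z$. One may therefore set $z=p^{n-1}$ in the first formula
and $z=1$ in the second. Now apply~\eqref{JTP}.
\end{proof}

\subsection{A Duality Between Ranks}
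The rank can be made a continuous parameter, and a symmetry between $q$
and $1/t$ then appears. It comes from conjugation of partitions in the
well--poised weight, a symmetry known from the work of Rains~\cite{Rains}.
It is not visible in~\eqref{F}.

\begin{theorem}
\label{thm:duality}
There is a power series $\mathcal F(y,x;q,s)$ in $y$, with coefficients in
$\Q(q,s)[x]$ and symmetric in $q$ and $s$, such that
\begin{equation}
\label{interp}
F^{(n)}(ys^{n-1}/q;\,q,\,1/s)=\mathcal F(y,s^n;q,s)\qquad\text{for all }n\ge1.
\end{equation}
Moreover~\eqref{intro:duality} holds for all positive integers $n$ and $r$.
\end{theorem}

\begin{proof}
Put $t=1/s$, $x=s^n$ and $y=qct^{2n-2}$. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:weight}, the left side of~\eqref{interp} is
$\sum_\nu w_\nu(c)$. For a box $(i,j)$ of $\nu$ let
$\xi=s^{i-1}q^{j-1}$, and let $a$ and $l$ be its arm and leg lengths. The
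standard identity (see \cite[VI, (6.11) and (6.11$'$)]{Macdonald})
\[
\prod_{i<j}\frac{(\rho t^{j-i})_{\nu_i-\nu_j}}{(\rho t^{j-i-1})_{\nu_i-\nu_j}}
=\frac{(\rho t^{n-1})_\nu}{\prod_{\square\in\nu}(1-\rho q^at^l)},
\]
used with $\rho=q$ and $\rho=t$, gives
$A_\nu=(t^n)_\nu/\prod_\square(1-q^{a+1}t^l)(1-q^at^{l+1})$. Here
$(t^n)_\nu=\prod_\square(1-\xi/x)$. Also
$G_\nu=\prod_\square(y\xi^2)^{k+1}(-xt^iq^{j-1})$ and
$\sum_\square l=\sum_\square(i-1)$. Therefore
\begin{equation}
\label{AG}
A_\nu G_\nu=\prod_{\square\in\nu}
\frac{(y\xi^2)^{k+1}\,\xi\,(\xi-x)}{(s^{l+1}-q^a)(s^l-q^{a+1})}.
\end{equation}

For a function $f$ of $y,x,q,s$, let $f^{[m]}$ be the result of raising all
four variables to the $m$th power, and let
$\operatorname{Exp}[f]:=\exp\sum_{m\ge1}f^{[m]}/m$. By~\eqref{B},
\[
B_\nu=\operatorname{Exp}\bigg[\frac{c}{1-q}\sum_iv_i-c\sum_iv_i^2
+\frac{c\,(t-1)(1+q/t)}{1-q}\sum_{i<j}v_iv_j\bigg].
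\]
One has $\sum_iv_i=t^{n-1}Z/(1-s)$, where
$Z:=1-x-(1-q)(1-s)\sum_\square\xi$. Substituting this, and the same
relation with all variables squared, gives
\begin{equation}
\label{BExp}
B_\nu=\operatorname{Exp}\bigg[\frac{y\,\big(2xZ+(1+qs)Z^2-(1-qs)Z^{[2]}\big)}
{2qs(1-q)(1-s)}\bigg].
\end{equation}

Now regard $x$ as an indeterminate, and let $\mathcal F$ be the sum over
\emph{all} partitions $\nu$ of the product of the right sides
of~\eqref{AG} and~\eqref{BExp}. At $x=s^n$ the box $(n+1,1)$
makes~\eqref{AG} vanish, so~\eqref{interp} holds. Both expressions are
unchanged if $q$ and $s$ are exchanged and $\nu$ is conjugated. Hence
$\mathcal F$ is symmetric.

The coefficient of $y^d$ in $\mathcal F$ is a polynomial in $x$. By
Lemma~\ref{lem:rec} its values at $x=s,s^2,\dots$ lie in
$(q)_d^{-1}\Z[q^{\pm1},s^{\pm1}]$. Lagrange interpolation shows that its
denominator is a product of factors $q$, $s$, $1-q^i$ and $1-s^j$. So
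$\mathcal F$ may be specialized at $q=\zeta^n$, $s=\zeta^r$ and
$x=\zeta^{nr}$. There $x=s^n=q^r$. With $z=y\zeta^{nr-n-r}$,
formula~\eqref{interp} and the symmetry show that the specialized series
equals both sides of~\eqref{intro:duality}.
\end{proof}

\subsection{Determinants of Theta Functions}
For $k=1$ the series~\eqref{S} at $t=q$ is evaluated by determinants
in~\cite{Coskun}. The next result gives an evaluation of this kind for
every $k$, with the positive series~\eqref{F} as its sum side.

\begin{theorem}
Let $|q|<1$ and
$d=\sum_{j=0}^{n-1}\big(2j^2-(k+1)j(j+1)-\binom j2\big)$. Then
\begin{equation}
\label{det}
F^{(n)}(q^n;q,q)=\frac{(-1)^{\binom n2}q^{d}}{\prod_{j=1}^{n-1}(q)_j}\
\det_{0\le i,j<n}\bigg(\sum_{l=0}^{\min(i,j)}q^l\,\Theta_{i+j-2l}(q)\bigg).
\end{equation}
\end{theorem}

\begin{proof}
Put $t=q$ and $m_i=\nu_i+n-i$, so that $v_i=q^{m_i}$ and
$m_1>\dots>m_n\ge0$. With $g_m$ as in~\eqref{w1}, the
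definitions~\eqref{A}--\eqref{G} become
\begin{gather*}
A_\nu B_\nu=\prod_{j=1}^{n-1}\frac1{(q)_j}\,
\prod_{i=1}^n\frac{1-cv_i^2}{(q)_{m_i}(cv_i)_\infty}
\prod_{i<j}(1-v_i/v_j)^2(1-cv_iv_j)^2,\\
G_\nu=\prod_{i=1}^n\frac{g_{m_i}}{g_{n-i}}\,q^{-2(n-i)\nu_i}.
\end{gather*}
Let $\xi_m=q^{-m}+cq^m$. Then
$(1-v_i/v_j)(1-cv_iv_j)=v_i(\xi_{m_i}-\xi_{m_j})$, and so
\[
w_\nu(c)=\prod_{j=0}^{n-1}\frac{q^{2j^2}}{g_j\,(q)_j}\
\prod_{i=1}^nw^{(1)}_{m_i}(c;q)\prod_{i<j}(\xi_{m_i}-\xi_{m_j})^2 .
\]
The character $\chi_j(q^{-m},cq^m)$ is a monic polynomial of degree $j$ in
$\xi_m$, and $\chi_i\chi_j=\sum_{l=0}^{\min(i,j)}c^l\chi_{i+j-2l}$. The
Cauchy--Binet formula and~\eqref{f} give
\[
\sum_\nu w_\nu(c)=\prod_{j=0}^{n-1}\frac{q^{2j^2}}{g_j\,(q)_j}\
\det_{0\le i,j<n}\bigg(\sum_{l=0}^{\min(i,j)}c^lf_{i+j-2l}(c;q)\bigg).
\]
The left side is $F^{(n)}(cq^{n-1};q,q)$ by Theorem~\ref{thm:main}, and
each $f_i$ is entire in $c$. Set $c=q$ and use~\eqref{JTP}.
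\end{proof}

\begin{remark}
Let $n=2$ and $k=1$, and let $G=\Theta_1$ and $H=\Theta_0$ be the two
Rogers--Ramanujan products. Then $\Theta_2=G$, and~\eqref{det} reads
\[
\sum_{m_1,m_2,\ldots\ge0}\ \prod_{j\ge1}q^{(j+2)m_j}
\qbin{2-m_{j-1}}{m_j}{q}=\frac{G^2-GH-qH^2}{q^2(1-q)},\qquad m_0:=0.
\]
Both sides begin $1+q^3+2q^4+2q^5+3q^6+3q^7+\cdots$.
\end{remark}

The proofs of Theorems~\ref{thm:collapse} and~\ref{thm:duality} pass
through the alternating series~\eqref{eq:main}, although their statements
concern only positive sums. Proofs by direct constructions on subgroups
have not been found. Whether the terminating and the elliptic members of
the $BC_n$ Bailey chain have a similar interpretation is also left open.

\end{document}
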